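\documentclass[12pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{referthmA}{Theorem A}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title[Bilinear wave operators]
{A short proof of the estimates for bilinear wave operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kato, Miyachi, and Tomita's theorem on
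bilinear wave operators, for all exponents and at the critical order.
Their endpoint estimate and interpolation argument are replaced by
the inequalities of Sobolev and H\"older at the unit scale.
We also reprove their sharpness theorem, in a larger range of exponents.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Solutions of the wave equation $\partial_t^2u=\triangle u$ at time $1$
are expressed in terms of the operators $e^{\pm i|D|}$.
Products of two solutions therefore lead to bilinear Fourier multipliers
with oscillating factors such as $e^{i(|\xi|+|\eta|)}$.
This paper is concerned with the number of derivatives
that these multipliers lose.

Let us first describe the linear theory.
We write $a(D)f=(a\widehat f\,)^{\vee}$.
As usual, $H^p$ and $h^p$ are the Hardy space and the local Hardy space,
both equal to $L^p$ for $1<p\le\infty$, and $bmo$ is the dual of $h^1$.
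We set
\[
X_r=\begin{cases}L^r&\text{if }0<r<\infty,\\ BMO&\text{if }r=\infty,\end{cases}
\qquad
Y_p=\begin{cases}h^p&\text{if }1\le p<\infty,\\ bmo&\text{if }p=\infty,\end{cases}
\qquad
s(p)=(n-1)\Big|\frac1p-\frac12\Big|.
\]
Note that $H^p\hookrightarrow Y_p$ for $1\le p\le\infty$.

\begin{defn}
A function $\phi:\R^n\to\R$ belongs to $\calP$ if it is positively
homogeneous of degree $1$ and smooth on $\R^n\setminus\{0\}$.
A smooth function $a$ on $\R^d$ belongs to $S^m_{1,0}(\R^d)$ if
$|\partial^\alpha a(\zeta)|\le C_\alpha(1+|\zeta|)^{m-|\alpha|}$
for every $\alpha$.
\end{defn}

\begin{referthmA}[Seeger--Sogge--Stein \cite{SSS}]
Let $n\ge2$, $\phi\in\calP$, $1\le p\le\infty$, and
$a\in S^{-s(p)}_{1,0}(\R^n)$.
Then $e^{i\phi(D)}a(D)$ is bounded on $Y_p$.
\end{referthmA}

The estimates in \cite{SSS} are local.
The global form stated here is proved in \cite[Section 3]{RRS2};
see also \cite{RS}.

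We turn to bilinear operators.
For a function $\sigma$ on $\R^{2n}$ of at most polynomial growth
and for $f,g\in\calS(\R^n)$, put
\[
T_\sigma(f,g)(x)=\frac1{(2\pi)^{2n}}\iint
e^{ix\cdot(\xi+\eta)}\sigma(\xi,\eta)\widehat f(\xi)\widehat g(\eta)\,d\xi d\eta .
\]
The statement $\sigma\in\calM(X\times Y\to Z)$ means that
$\|T_\sigma(f,g)\|_Z\le C\|f\|_X\|g\|_Y$
for all $f\in\calS\cap X$ and $g\in\calS\cap Y$.

Bilinear versions of Theorem A go back to Grafakos--Peloso \cite{GP}.
Rodr\'iguez-L\'opez--Rule--Staubach \cite{RRS1} obtained local
$H^p\times H^q\to X_r$ estimates for bilinear Fourier integral operators
of order $-s(p)-s(q)$.
Kato--Miyachi--Tomita \cite{KMT} found that, for multipliers,
a higher order is allowed when $n\ge3$ and $p$ and $q$ lie on opposite sides of $2$.
To state their theorem, we define
\[
t(p,q)=\begin{cases}
\min\big\{|\frac1p-\frac12|,\,|\frac1q-\frac12|\big\}
&\text{if $p<2<q$ or $q<2<p$,}\\
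0&\text{otherwise,}
\end{cases}
\]
and
\begin{equation}\label{def-m1}
m_1(p,q)=-s(p)-s(q)+(n-2)\,t(p,q).
\end{equation}
This is the number given by five formulas in \cite{KMT}.
For example, if $p\le2\le q$, it equals
$-(\frac1p-\frac12)-(n-1)(\frac12-\frac1q)$ when $\frac1p+\frac1q\le1$, and
$-(n-1)(\frac1p-\frac12)-(\frac12-\frac1q)$ when $\frac1p+\frac1q\ge1$.

Our main purpose is to give a short proof of the following theorem.

\begin{thm}[{\cite[Theorem 1.4]{KMT}}]\label{th-main}
Let $n\ge2$, $1\le p,q\le\infty$, and $1/r=1/p+1/q$.
If $\phi_1,\phi_2\in\calP$ and $\sigma\in S^{m}_{1,0}(\R^{2n})$ with $m=m_1(p,q)$, then
\[
e^{i(\phi_1(\xi)+\phi_2(\eta))}\sigma(\xi,\eta)\in\calM(H^p\times H^q\to X_r).
\]
\end{thm}

The proof in \cite{KMT} has three parts.
The order $-s(p)-s(q)$ is obtained from Theorem A, the Coifman--Meyer theorem,
and estimates for flag paraproducts.
An $H^1\times L^\infty\to L^1$ estimate of order $-n/2$ is proved by means of
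atoms and the second dyadic decomposition of \cite{SSS}.
These results are then combined by complex interpolation,
with the order of the symbol varying.
The same scheme is used in \cite{KMST} for the phases $|\xi|^s$, $s\ne1$.

We shall see that the last two parts are not needed.
Suppose $p<2<q$, and move $1/p$ and $1/q$ toward $1/2$ by the same amount $t$,
to $1/p_0$ and $1/q_0$.
This leaves $r$ unchanged and lowers $s(p)+s(q)$ by $2(n-1)t$.
Waves travel at finite speed, so we may work at the unit scale.
There, passing from $L^q$ to $L^{q_0}$ costs nothing, and passing from $H^p$ to $L^{p_0}$
costs $nt$ derivatives.
The net gain is $(n-2)t$, which is exactly the last term of \eqref{def-m1}.

For the first part we need just one paraproduct estimate, which we prove directly.
Apart from Theorem A, we quote only textbook facts from linear harmonic analysis.
No bilinear estimate is quoted.

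Several ideas are borrowed.
Proposition \ref{prop-flag} is a variant of \cite[Proposition 2.3]{KMT},
and its proof is a condensed form of the method of Coifman--Meyer \cite{CM},
which is also used in \cite{RRS1, KMT}.
An $L^2\times L^2$ estimate on a fixed ball already occurs in the last step of
the proof of \cite[Theorem 4.1]{KMT}.
Commuting with polynomials is a standard way to localize,
and Lemma \ref{lem-sobolev} follows Hedberg's proof \cite{H} of Sobolev's inequality.

We also treat the companion result on sharpness.

\begin{thm}\label{th-sharp}
Let $n\ge2$, $1\le p,q\le\infty$, and $1/r=1/p+1/q$.
Assume that $p,q\ge2$ or that $r\le1$.
If $e^{i(|\xi|+|\eta|)}\sigma(\xi,\eta)\in\calM(H^p\times H^q\to X_r)$
for every $\sigma\in S^m_{1,0}(\R^{2n})$, then $m\le m_1(p,q)$.
\end{thm}

This contains \cite[Theorem 1.5]{KMT}, which covers the cases
$p,q\ge2$, $p,q\le2$, and $r=1$.
The range in Theorem \ref{th-sharp} is the one obtained in
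\cite[Theorem 1.4]{KMST} for the phases $|\xi|^s$, $s\neq1$.
The remaining exponents are not considered here.

The paper is arranged as follows.
Section \ref{flag} lists the classical facts we use and states the paraproduct estimate.
Theorem \ref{th-main} is proved in Section \ref{main}.
Section \ref{nec}, which is not needed for Theorem \ref{th-main},
contains the proof of Theorem \ref{th-sharp}.
The paraproduct estimate is proved in Section \ref{proof-flag}.

\begin{notation}\label{notation}
We write $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, and $f^\vee$ for the inverse transform.
The spectrum of $f$ is $\supp\widehat f$.
We put $\jp{\xi}=(1+|\xi|^2)^{1/2}$, and $\ell(Q)$ is the side length of a cube $Q$.

Fix a radial $\varphi\in C_0^\infty(\R^n)$ that equals $1$ for $|\xi|\le1$
and vanishes for $|\xi|\ge2$. Put
\[
\varphi_j=\varphi(2^{-j}\cdot),\qquad \psi_0=\varphi,\qquad
\psi_j=\varphi_j-\varphi_{j-1}\quad(j\ge1).
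\]
With $\psi_{-1}=0$, the function $\widetilde\psi_j=\psi_{j-1}+\psi_j+\psi_{j+1}$
equals $1$ on $\supp\psi_j$.
Implicit constants may depend on $n$, the exponents, the phases, and the symbols.
\end{notation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An estimate for flag paraproducts}\label{flag}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For $j\ge0$ and $F\in\calS$, we write
\[
w_j(x)=2^{jn}(1+2^j|x|)^{-2n-2},\qquad F_j=\psi_j(D)F,\qquad F_j^*=w_j*|F_j|.
\]
Clearly
\begin{equation}\label{slow}
(w_j*|F|)(x)\approx(w_j*|F|)(y)\quad\text{if } |x-y|\le2^{-j}.
\end{equation}
For a sequence $A=(A_j)_{j\ge0}$ of continuous functions, we put
\begin{align*}
\|A\|_{(p)}&=\Big\|\Big(\sum_j|A_j|^2\Big)^{1/2}\Big\|_{L^p}\qquad(0<p<\infty),\\
\|A\|_{(\infty)}&=\sup_j\|A_j\|_{L^\infty}
+\sup_Q\Big(\frac1{|Q|}\int_Q\sum_{2^{-j}\le\ell(Q)}|A_j|^2\,dx\Big)^{1/2},
\end{align*}
and $\calN A(x)=\sup_j\sup_{|y-x|<2^{-j}}|A_j(y)|$.

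We use the duality of $H^1$ and $BMO$, the Hardy--Littlewood maximal theorem,
and the following classical inequalities:
\begin{align}
\|(F_j^*)\|_{(p)}&\lesssim\|F\|_{Y_p}&&(1\le p\le\infty),\label{LP}\\
\Big\|\sum_jW_j\Big\|_{L^r}&\lesssim\|(W_j)\|_{(r)}&&(0<r<\infty),\label{orth}\\
\sum_j\int|A_j|^2|B_j|\,dx&\lesssim\|A\|_{(\infty)}^2\|\calN B\|_{L^1},\label{carleson}\\
\big\|\calN\big((\varphi_{j+2}(D)h)_j\big)\big\|_{L^\rho}&\lesssim\|h\|_{H^\rho}&&(1\le\rho<\infty).\label{max}
\end{align}
In \eqref{orth}, the sum is finite and $W_j\in\calS$ has spectrum in
$\{2^{j-2}\le|\xi|\le2^{j+2}\}$.

Inequality \eqref{LP} for $p<\infty$ and inequality \eqref{orth} are the
Littlewood--Paley characterization of the local Hardy spaces combined with
Peetre's maximal inequality \cite[Sections 1.6 and 2.5.8]{T}.
Inequality \eqref{carleson} is Carleson's embedding theorem, and \eqref{max}
is part of the maximal characterization of $H^\rho$ \cite[Chapters II and III]{S}.
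For $p=\infty$, the bound $\|(F_j)\|_{(\infty)}\lesssim\|F\|_{bmo}$
is the Carleson measure estimate of Fefferman and Stein \cite[Section 3.3]{G}.
To pass from $F_j$ to $F_j^*$, note that $(F_j^*)^2\lesssim w_j*|F_j|^2$ and that
$(w_j*\mathbf 1_Q)(y)\lesssim(1+\operatorname{dist}(y,Q)/\ell(Q))^{-n-2}$
when $2^{-j}\le\ell(Q)$, and sum over a tiling of $\R^n$ by translates of $Q$.

The next proposition is proved in Section \ref{proof-flag}.

\begin{prop}\label{prop-flag}
Let $1\le p,q\le\infty$, $1/r=1/p+1/q$, and
\begin{equation}\label{range}
p,q<\infty\quad\text{or}\quad p,q\ge2.
\end{equation}
Let $s_1,s_2\ge0$, with $s_1>0$ if $p\ne2$ and $s_2>0$ if $q\ne2$.
If $\sigma\in S^{-s_1-s_2}_{1,0}(\R^{2n})$, then
\[
\tau(\xi,\eta)=\sigma(\xi,\eta)\jp{\xi}^{s_1}\jp{\eta}^{s_2}
\in\calM(Y_p\times Y_q\to X_r).
\]
\end{prop}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{th-main}}\label{main}
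%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We need two lemmas.
Both involve the polynomials $P_z(x)=(1+|x-z|^2)^n$, $z\in\R^n$.

\begin{lem}\label{lem-local}
Let $1<p_0,q_0<\infty$ and $0<r<\infty$.
Suppose that $\Theta\in C^\infty(\R^{2n})$, and that $\Theta$ and each of its derivatives
have polynomial growth and belong to $\calM(L^{p_0}\times L^{q_0}\to L^r)$.
Then, for $u,v\in\calS$ and uniformly in $z$,
\[
\|T_\Theta(u,v)\|_{L^r(|x-z|<1)}\lesssim\|u/P_z\|_{L^{p_0}}\|v/P_z\|_{L^{q_0}}.
\]
\end{lem}

\begin{proof}
The value $T_\Theta(u,v)(x)$ is the pairing of the distribution $\Theta^\vee(y,y')$
with $u(x-y)v(x-y')$.
Write $u=P_z\cdot(u/P_z)$ and $v=P_z\cdot(v/P_z)$, and expand
$P_z(x-y)$ and $P_z(x-y')$ in powers of $y$ and $y'$. This gives
\[
T_\Theta(u,v)=\sum_{|\alpha|,|\beta|\le2n}
\frac{(-i)^{|\alpha|+|\beta|}}{\alpha!\,\beta!}\,
(\partial^\alpha P_z)(\partial^\beta P_z)\,
T_{\partial_\xi^\alpha\partial_\eta^\beta\Theta}(u/P_z,\,v/P_z).
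\]
The derivatives of $P_z$ are bounded on $\{|x-z|<1\}$, uniformly in $z$.
\end{proof}

\begin{lem}\label{lem-sobolev}
Let $1\le p<p_0<\infty$, $t=1/p-1/p_0$, $f\in\calS\cap H^p$, and $u=\jp{D}^{-nt}f$. Then
\[
\big\|\,\|u/P_z\|_{L^{p_0}}\big\|_{L^p_z}\lesssim\|f\|_{H^p}.
\]
\end{lem}

\begin{proof}
The kernel of $\jp{D}^{-nt}\widetilde\psi_j(D)$ is $O(2^{-jnt}w_j)$,
so $|u|\lesssim\sum_j2^{-jnt}f_j^*$.
Put $E_z=(\sum_j(f_j^*)^2)^{1/2}/P_z$.
By \eqref{slow}, we have $f_j^*(x)/P_z(x)\lesssim E_z(y)$ whenever $|y-x|\le2^{-j}$.
Taking $y=x$, or else averaging the $p$-th power over $y$, we obtain
\[
\frac{|u(x)|}{P_z(x)}\lesssim\sum_j2^{-jnt}
\min\big\{E_z(x),\,2^{jn/p}\|E_z\|_{L^p}\big\}
\lesssim E_z(x)^{1-tp}\,\|E_z\|_{L^p}^{tp}.
\]
In the last step we used $0<t<1/p$ and split the sum where the two entries agree.
Since $p_0(1-tp)=p$, it follows that $\|u/P_z\|_{L^{p_0}}\lesssim\|E_z\|_{L^p}$.
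Finally, Fubini's theorem and \eqref{LP} give
$\big\|\|E_z\|_{L^p}\big\|_{L^p_z}\approx\|(f_j^*)\|_{(p)}\lesssim\|f\|_{H^p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}]
$(1^\circ)$ \emph{Smoothing the phases at the origin.}
Let $\phi\in\calP$ and $\psi=\varphi-\varphi(2\,\cdot)$.
By homogeneity, $\varphi\phi=\sum_{k\le0}2^k(\psi\phi)(2^{-k}\cdot)$.
Since $\psi\phi\in C_0^\infty$, this shows that $(\varphi\phi)^\vee\in L^1$.
Summing the exponential series, we see that $e^{\pm i\varphi\phi}$ are
Fourier transforms of finite measures.
Convolution with a finite measure is bounded on $Y_p$ and on $H^p$.
In particular, Theorem A also holds for the smooth phases
\[
\Phi_1=(1-\varphi)\phi_1,\quad \Phi_2=(1-\varphi)\phi_2\ \in S^1_{1,0}(\R^n).
\]

It suffices to prove the theorem with $\Phi_1,\Phi_2$ in place of $\phi_1,\phi_2$.
Indeed, let $\widehat{\mu_1}=e^{i\varphi\phi_1}$ and $\widehat{\mu_2}=e^{i\varphi\phi_2}$,
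and let $\mu_1^R,\mu_2^R$ be the restrictions of these measures to $\{|x|\le R\}$.
Apply the estimate for the smooth phases to the Schwartz functions
$\mu_1^R*f$ and $\mu_2^R*g$.
As $R\to\infty$, the outputs converge uniformly to the original operator applied to $(f,g)$,
and the bound passes to the limit.

$(2^\circ)$ \emph{The case $t(p,q)=0$.}
We prove slightly more.
Let $p,q$ satisfy \eqref{range}, and let
$\kappa\ge0$, $a_1\in S^\kappa_{1,0}(\R^n)$, $a_2\in S^0_{1,0}(\R^n)$, and
$\sigma\in S^{-\kappa-s(p)-s(q)}_{1,0}(\R^{2n})$. Then
\begin{equation}\label{basic}
e^{i(\Phi_1(\xi)+\Phi_2(\eta))}a_1(\xi)a_2(\eta)\sigma(\xi,\eta)
\in\calM(H^p\times H^q\to X_r).
\end{equation}
To see this, put $s_1=\kappa+s(p)$ and $s_2=s(q)$.
Since $n\ge2$, these numbers satisfy the assumption of Proposition \ref{prop-flag}.
The operator in \eqref{basic} sends $(f,g)$ to $T_\tau(F,G)$,
where $\tau$ is as in that proposition and
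\[
F=e^{i\Phi_1(D)}a_1(D)\jp{D}^{-s_1}f,\qquad
G=e^{i\Phi_2(D)}a_2(D)\jp{D}^{-s_2}g .
\]
Theorem A gives $\|F\|_{Y_p}\lesssim\|f\|_{H^p}$ and $\|G\|_{Y_q}\lesssim\|g\|_{H^q}$,
so \eqref{basic} follows.
If $t(p,q)=0$, then \eqref{range} holds, and \eqref{basic} with
$\kappa=0$ and $a_1=a_2=1$ is the desired estimate.

$(3^\circ)$ \emph{The case $t=t(p,q)>0$.}
By symmetry we may assume $p<2<q$. Define
\[
1/p_0=1/p-t,\qquad 1/q_0=1/q+t .
\]
Then $p<p_0\le2\le q_0<q$, $1/p_0+1/q_0=1/r$, and
\[
m_1(p,q)=-nt-s(p_0)-s(q_0).
\]
Our operator sends $(f,g)$ to $T_\Theta(u,g)$, where
\[
u=\jp{D}^{-nt}f,\qquad
\Theta(\xi,\eta)=e^{i(\Phi_1(\xi)+\Phi_2(\eta))}\jp{\xi}^{nt}\sigma(\xi,\eta).
\]
The first derivatives of $\Phi_1$ and $\Phi_2$ belong to $S^0_{1,0}(\R^n)$.
Hence $\Theta$ and each of its derivatives are finite sums of multipliers of the form
\eqref{basic}, with $\kappa=nt$ and with $(p_0,q_0)$ in place of $(p,q)$.
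Thus Lemma \ref{lem-local} applies.
Taking the $L^r$ norm in $z$ and using H\"older's inequality with $1/r=1/p+1/q$, we obtain
\[
\|T_\Theta(u,g)\|_{L^r}
\approx\big\|\,\|T_\Theta(u,g)\|_{L^r(|x-z|<1)}\big\|_{L^r_z}
\lesssim\big\|\,\|u/P_z\|_{L^{p_0}}\big\|_{L^p_z}\,
\big\|\,\|g/P_z\|_{L^{q_0}}\big\|_{L^q_z}.
\]
The first factor is $\lesssim\|f\|_{H^p}$ by Lemma \ref{lem-sobolev}.
The second equals $\big\||g|^{q_0}*P_0^{-q_0}\big\|_{L^{q/q_0}}^{1/q_0}$,
which is $\lesssim\|g\|_{L^q}$ by Young's inequality.
This proves Theorem \ref{th-main}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Necessary conditions on $m$}\label{nec}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now prove Theorem \ref{th-sharp}.
The test functions in Cases 1 and 2 below, and the use of random signs in Case 3,
come from \cite[Section 5]{KMT}.
We avoid the pointwise asymptotics used there by taking all lower bounds
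for the kernel from Plancherel's theorem.

Let $\lambda=2^j$ be large, and set
\[
S=e^{i|D|}\psi_j(D),\qquad K=(e^{i|\xi|}\psi_j)^\vee,\qquad b=(\widetilde\psi_j)^\vee .
\]
Then $Sb=K$, $S\overline K=(\psi_j^2)^\vee$, and $\|b\|_{H^p}\approx\lambda^{n-n/p}$.

\begin{lem}\label{lem-kernel}
For every $N$, we have
$|K(x)|\lesssim\lambda^{(n+1)/2}\big(1+\lambda\big||x|-1\big|\big)^{-N}$.
Moreover, $\|K\|_{L^\rho}\approx\lambda^{(n+1)/2-1/\rho}$ for $1\le\rho\le\infty$.
\end{lem}

\begin{proof}
The pointwise bound is classical, and we recall its proof.
With $\psi=\varphi-\varphi(2\,\cdot)$, we have
$K(x)=c\lambda^n\int e^{i\lambda(x\cdot\xi+|\xi|)}\psi(\xi)\,d\xi$.
If $||x|-1|\ge1/2$, the gradient of $x\cdot\xi+|\xi|$ has length $\gtrsim1+|x|$,
and integration by parts gives the bound.
Otherwise we use polar coordinates.
The Fourier transform of the surface measure of the unit sphere has the form
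$\sum_\pm e^{\pm i|y|}a_\pm(|y|)$ for $|y|\ge1$,
where $a_\pm$ are symbols of order $-(n-1)/2$ \cite[Chapter VIII]{S}.
Integration by parts in the radial variable then gives the bound.

The upper bounds for the norms follow.
Since $\|K\|_{L^2}\approx\lambda^{n/2}$ by Plancherel's theorem,
H\"older's inequality turns them into lower bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-sharp}]
The symbols $\lambda^m\psi_j(\xi)\psi_j(\eta)$ are bounded in $S^m_{1,0}(\R^{2n})$.
The hypothesis and the closed graph theorem therefore give, uniformly in $\lambda$,
\begin{equation}\label{test}
\|Sf\cdot Sg\|_{X_r}\lesssim\lambda^{-m}\|f\|_{H^p}\|g\|_{H^q}.
\end{equation}

\emph{Case 1: $p,q\le2$.}
Take $f=g=b$.
The left side of \eqref{test} is $\|K\|_{L^{2r}}^2\approx\lambda^{n+1-1/r}$.
Hence $-m\ge(n-1)(1/r-1)=-m_1(p,q)$.

\emph{Case 2: $p,q\ge2$.}
Take $f=g=\overline K$.
By scaling, the left side of \eqref{test} is $\approx\lambda^{2n-n/r}$.
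Hence $-m\ge(n-1)(1-1/r)=-m_1(p,q)$.

\emph{Case 3: $r\le1$, and $p<2<q$ or $q<2<p$.}
We may assume $p<2<q$.
We first find $g\in C_0^\infty(\{|y|<1\})$ with $|g|\le1$ such that $W=K\cdot Sg$ satisfies
\begin{equation}\label{lower}
\|W\|_{L^1}\gtrsim\lambda^{n/2}.
\end{equation}
Let $\Gamma=(2\lambda)^{-1}\Z^n$.
For signs $\epsilon_x=\pm1$, $x\in\Gamma$, put
$Z(y)=\sum_{x\in\Gamma}\epsilon_xK(x)K(x-y)$.
The spectrum of $W$ lies in $\{|\xi|\le4\lambda\}$, so $|W|\lesssim w_j*|W|$ and
\[
\Big|\int Zg\,dy\Big|\le\sum_{x\in\Gamma}|W(x)|\lesssim\lambda^n\|W\|_{L^1}.
\]
Thus it suffices to find signs with $\int_{|y|<1}|Z|\,dy\gtrsim\lambda^{3n/2}$.

Choose the signs independently and uniformly, and write $|K(x)|^2=k(|x|)$.
The function $x\mapsto|K(x)K(x-y)|^2$ has spectrum in $\{|\xi|\le8\lambda\}$, and $8<4\pi$.
Khintchine's inequality and Poisson's summation formula therefore give
\[
\big(\mathbb E|Z(y)|\big)^2\approx\sum_{x\in\Gamma}|K(x)K(x-y)|^2
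=(2\lambda)^n\int k(|x|)\,k(|x-y|)\,dx .
\]
Let $1/2\le|y|\le1$ and $I=[7/8,9/8]$.
The map $x\mapsto(|x|,|x-y|)$ has Jacobian at most $1$, and its fibers over $I\times I$
are $(n-2)$-dimensional spheres of radius $\approx1$.
By the coarea formula, the last integral is $\gtrsim(\int_Ik)^2$.
By Lemma \ref{lem-kernel}, $\int_Ik\approx\|K\|_{L^2}^2\approx\lambda^n$.
Hence $\mathbb E|Z(y)|\gtrsim\lambda^{3n/2}$ for these $y$, and \eqref{lower} follows.

We also have $\|W\|_{L^2}\le\|K\|_{L^\infty}\|Sg\|_{L^2}\lesssim\lambda^{(n+1)/2}$.
Since $r\le1<2$, H\"older's inequality and \eqref{lower} yield
$\|W\|_{L^r}\gtrsim\lambda^{n/2+1-1/r}$.
Testing \eqref{test} with $f=b$ and this $g$, we obtain
\[
-m\ge\frac n2+1-\frac1r-n+\frac np
=(n-1)\Big(\frac1p-\frac12\Big)+\Big(\frac12-\frac1q\Big)=-m_1(p,q).
\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Proposition \ref{prop-flag}}\label{proof-flag}
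%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The following lemma treats finite and infinite exponents together.

\begin{lem}\label{lem-sum}
Let $1\le p,q\le\infty$ satisfy \eqref{range}, and let $1/r=1/p+1/q$.
Suppose that $W_j\in\calS$ has spectrum in $\{|\xi|\le2^{j+2}\}$
and that $|W_j|\le A_jB_j$, where $A_j,B_j\ge0$ are continuous.
Then every finite sum satisfies
\[
\Big\|\sum_jW_j\Big\|_{X_r}\lesssim\|A\|_{(p)}\|B\|_{(q)} .
\]
\end{lem}

\begin{proof}
If $p,q<\infty$, use the inequalities of Cauchy--Schwarz and H\"older.
Otherwise we may assume $q=\infty$ and $r=p\ge2$, and we argue by duality.
Let $\rho\in[1,2]$ be the exponent conjugate to $p$.
Take $h\in\calS$ with $\|h\|_{H^\rho}\le1$, and put $H_j=|\varphi_{j+2}(D)h|$.
Then $\|\calN H\|_{L^\rho}\lesssim1$ by \eqref{max}.
Since $\int W_jh=\int W_j\,\varphi_{j+2}(D)h$, we have
\[
\Big|\int\sum_jW_jh\Big|\le\sum_j\int A_jB_jH_j
\le\Big(\sum_j\int A_j^2H_j^{2-\rho}\Big)^{1/2}
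\Big(\sum_j\int B_j^2H_j^{\rho}\Big)^{1/2}.
\]
The second factor is $\lesssim\|B\|_{(\infty)}$ by \eqref{carleson}.
The first factor is $\lesssim\|A\|_{(p)}$.
For $p=\infty$ this is again \eqref{carleson}, because $2-\rho=\rho=1$.
For $p<\infty$ it follows from $H_j\le\calN H$ and H\"older's inequality,
because $2/p+(2-\rho)/\rho=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-flag}]
Let $F,G\in\calS$ with $\|F\|_{Y_p},\|G\|_{Y_q}\le1$, and write
\[
T_\tau(F,G)=\sum_{l\in\Z}\Pi_l,\qquad \Pi_l=\sum_{j-k=l}T_\tau(F_j,G_k).
\]
The double series converges absolutely and uniformly,
so estimates for its finite partial sums pass to the limit.
By symmetry it suffices to bound $\Pi_0$ and $\sum_{l\ge1}\Pi_l$ in $X_r$.

Let $l=j-k\ge0$.
The symbol $\tau(\xi,\eta)\widetilde\psi_j(\xi)\widetilde\psi_k(\eta)$ is supported where
$\jp{\xi}\approx2^j$ and $\jp{\eta}\approx2^k$, and its derivative
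$\partial_\xi^\alpha\partial_\eta^\beta$ is $O(2^{-ls_2}2^{-j|\alpha|-k|\beta|})$.
Its inverse Fourier transform is therefore $O(2^{-ls_2}w_j(y)w_k(y'))$, and so
\[
|T_\tau(F_j,G_{j-l})|\lesssim2^{-ls_2}F_j^*\,G_{j-l}^* .
\]
Put $G_k^*=0$ for $k<0$.
Shifting a sequence by $l$ does not change its norm $\|\cdot\|_{(q)}$ if $q<\infty$.
If $q=\infty$, it adds at most $l$ bounded terms to the sum associated with each cube.
Thus \eqref{LP} gives $\|(G^*_{j-l})_j\|_{(q)}\lesssim(1+l)^{1/2}$,
and Lemma \ref{lem-sum} yields
\begin{equation}\label{Pil}
\|\Pi_l\|_{X_r}\lesssim2^{-ls_2}(1+l)^{1/2},\qquad l\ge0 .
\end{equation}
If $s_2>0$, we sum the $\min\{1,r\}$-th powers of \eqref{Pil} and are done.

If $s_2=0$, then $q=2$ and $r\le2$.
We use \eqref{Pil} for $l\le2$, and write
\[
\sum_{l\ge3}\Pi_l=\sum_{j\ge3}W_j,\qquad W_j=T_\tau\big(F_j,\varphi_{j-3}(D)G\big).
\]
The spectrum of $W_j$ lies in $\{2^{j-2}\le|\xi|\le2^{j+2}\}$.
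Now $\tau=\sigma\jp{\xi}^{s_1}$, so the derivative $\partial_\xi^\alpha\partial_\eta^\beta$ of
$\tau(\xi,\eta)\widetilde\psi_j(\xi)\varphi_{j-3}(\eta)$ is $O(2^{-j(|\alpha|+|\beta|)})$.
As above, it follows that $|W_j|\lesssim F_j^*B_j$ with $B_j=w_j*|G|$.
By \eqref{slow}, $\calN B$ is dominated by the Hardy--Littlewood maximal function of $G$,
so $\|\calN B\|_{L^2}\lesssim1$.
Hence \eqref{orth} and \eqref{LP} give
\[
\Big\|\sum_{j\ge3}W_j\Big\|_{L^r}
\lesssim\|(F_j^*B_j)\|_{(r)}
\lesssim\|(F_j^*)\|_{(p)}\,\|\calN B\|_{L^2}\lesssim1 .
\]
The middle inequality is H\"older's inequality if $p<\infty$.
If $p=\infty$, then $r=2$, and it is \eqref{carleson} with $B_j^2$ in place of $B_j$.
This proves Proposition \ref{prop-flag}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
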